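\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\rss}{\textsc{rss}}
\newcommand{\gic}{\textsc{gic}}
\newcommand{\df}{\textsc{df}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\X}{\mathscr X}
\newcommand{\T}{\mathscr T}
\newcommand{\Z}{\mathscr Z}
\newcommand{\En}{\mathcal E_n}
\newcommand{\1}{\mathbf 1}

\title{Time-varying nonlinear regression models:\\ The exact range of penalties for consistent selection}
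\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang and Wu (2015) introduced an information criterion for deciding whether a time series regression is nonlinear, time-varying, both or neither. With $d$ regressors, they proved consistency for penalties $n^{-(d+3)/(d+4)}\ll\tau_n\ll n^{-(d+1)/(d+5)}$ and errors with more than $(d+5)/2$ moments. We show that the exact range is $n^{-1}\ll\tau_n\ll n^{-(d+1)/(d+5)}$ and that a finite variance is enough. For each individual process we find the critical constants at both ends. In particular, the BIC penalty is consistent, while the AIC penalty need not be. The results allow martingale difference errors, long memory in the regressors, and autoregression.

\medskip\noindent
\emph{Key words:} Information criterion, kernel regression, minimal penalty, nonparametric model selection, nonstationary processes.
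\end{abstract}

\section{Introduction}
Suppose that responses $y_i$ depend on regressors $x_i\in\R^d$ through
\begin{equation}\label{model}
\mbox{Model I:}\quad y_i=m(x_i,i/n)+e_i,\qquad i=1,\ldots,n,
\end{equation}
where $m$ is an unknown smooth function. Three submodels are in common use:
\[
\mbox{Model II:}\ \ m(u,t)=\mu(u);\qquad
\mbox{Model III:}\ \ m(u,t)=u^\top\beta(t);\qquad
\mbox{Model IV:}\ \ m(u,t)=u^\top\beta_0 .
\]
Estimation of model I has been studied by Vogt (2012), Zhang and Wu (2015), Li and Li (2020) and Ding and Zhou (2025), among others. For tests of one model against another, see Fan, Zhang and Zhang (2001), Zhang and Wu (2012), Vogt (2015) and Ding and Zhou (2025).

To choose among all four models at once, Zhang and Wu (2015), hereafter ZW, minimize
\begin{equation}\label{gic}
\gic(\varrho)=\log\{\rss(\varrho)/n\}+\tau_n\,\df(\varrho),\qquad \varrho\in\{\I,\II,\III,\IV\},
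\end{equation}
where $\tau_n\ge0$ is a tuning parameter. Their Theorem 3.5 gives selection consistency when
\begin{equation}\label{old}
\tau_nn^{(d+3)/(d+4)}\to\infty,\qquad \tau_nn^{(d+1)/(d+5)}\to0,
\end{equation}
the errors have a moment of order $p>(d+5)/2$, and the regressors are short-range dependent. We know of no later improvement of that theorem. Condition (\ref{old}) rules out the BIC penalty $\tau_n=n^{-1}\log n$, and the number of moments grows with the dimension.

We shall prove that, for the same criterion and estimators and for the usual kernels, consistency holds for all processes in our class if and only if
\begin{equation}\label{new}
n\tau_n\to\infty,\qquad \tau_nn^{(d+1)/(d+5)}\to0 .
\end{equation}
The errors need only a finite variance, and no moment of lower order would do. For a given process there are two explicit critical constants, and the probability of a correct selection passes from zero to one as the penalty crosses either of them from outside. These results rest on an expansion of the residual sums of squares that is exact at the order of the degrees of freedom.

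The lower constant is a version of the minimal penalty of Birg\'e and Massart (2007). For a linear smoother $W$ with a fixed design and homoscedastic errors, Arlot and Bach (2009) showed that this penalty is proportional to $2\tr(W)-\tr(W^\top W)$. The corresponding kernel constant $2K(0)-\int K^2$ appears in the centering of the tests of Fan, Zhang and Zhang (2001). Shao (1997) relates penalty size to consistency in linear models, and Caron Parte, Dedecker and Michel (2026) study penalties for nonparametric regression under dependence. The difficulties here are that the design is random, dependent and nonstationary, that the errors have no spare moments, and that in an autoregression the smoothing weights depend on the errors themselves.

Section 2 describes the criterion and the assumptions. Section 3 contains the results, Section 4 evaluates the constants in an example, and Section 5 concludes. All proofs are in Section 6.

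\section{Model setting}
Write $t_i=i/n$, $z_i=(x_i,t_i)$, $m_i=m(z_i)$, $\sigma_i=\sigma(z_i)$ and $e_i=\sigma_i\eta_i$. All variables may depend on $n$, and $\|\cdot\|_p$ is the $L^p$ norm. The kernels $K_S$ and $K_T$ are even and integrate to one. They are Lipschitz on $[-1,1]^d$ and $[-1,1]$, respectively, and vanish elsewhere. They may take negative values and may jump at the boundary.

Model IV is fitted by least squares. The other three fits have the common form
\begin{equation}\label{fit}
\hat y_i=a_i^\top\hat\Phi(\zeta_i)^{-1}\frac1N\sum_{j=1}^nK_j(\zeta_i)a_jy_j,\qquad
\hat\Phi(\zeta)=\frac1N\sum_{j=1}^nK_j(\zeta)a_ja_j^\top .
\end{equation}
Here $K_j(\zeta)=K\{\Lambda^{-1}(\zeta_j-\zeta)\}$, $D=1/\det\Lambda$, $N=n/D$, and
\[
\begin{array}{c|ccccc}
\varrho&\zeta_i&a_i&K&\Lambda&\mbox{bandwidth rate}\\ \hline
\I&z_i&1&K_S\otimes K_T&\mathrm{diag}(h,\ldots,h,b)&n^{-1/(d+5)}\\
\II&x_i&1&K_S&\mathrm{diag}(h,\ldots,h)&n^{-1/(d+4)}\\
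\III&t_i&x_i&K_T&b&n^{-1/5}
\end{array}
\]
Each bandwidth is asymptotic to a positive multiple of its rate. We attach a subscript $\varrho$ when needed and put $D_\IV=1$. Thus $D_\I\asymp n^{(d+1)/(d+5)}$, $D_\II\asymp n^{d/(d+4)}$ and $D_\III\asymp n^{1/5}$.

Let $\X\subset\R^d$ and $\T\subset(0,1)$ be compact sets of positive measure with null boundaries. Put $\Z=\X\times\T$ and $\chi_i=\1\{z_i\in\Z\}$. In (\ref{gic}),
\[
\rss(\varrho)=\sum_i\chi_i(y_i-\hat y_i)^2,\qquad
\df(\varrho)=\begin{cases}D_\varrho\prod_{k=1}^d(2\,\textsc{iqr}_k),&\varrho=\I,\II,\\ dD_\varrho,&\varrho=\III,\IV,\end{cases}
\]
where $\textsc{iqr}_k$ is the sample interquartile range of the $k$th regressor. The minimizer of (\ref{gic}) is denoted by $\hat\varrho$. This is the procedure of ZW. They use local linear time weights for model I, but for large $n$ these are proportional to $K_T\{(t_j-t_i)/b\}$ at every $t_i\in\T$.

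Let $f(\cdot,t)$ be a probability density for each $t\in[0,1]$, and let $\bar f=\int_0^1f(\cdot,t)\,dt$. Our assumptions are as follows.
\begin{itemize}
\item[(B1)] On $\R^d\times[0,1]$, $m\in C^2$, $f\in C^1$ and $\sigma$ is continuous. Also $f>0$ on $\Z$, $\bar\sigma^2:=\int_\Z\sigma^2f>0$, and the marginals of $\bar f$ have unique quartiles.

\item[(B2)] The $x_i$ are adapted to a filtration $(\mathcal G_i)$. For some fixed $\ell\ge1$, $x_i$ has a conditional density $p_i\le c_0$ given $\mathcal G_{i-\ell}$. For some $1/2\le H<(d+7)/(2d+8)$,
\[
\Big\|\sum_{i=l+1}^{l+k}\{p_i(u)-f(u,t_i)\}\Big\|_2=O(k^H),
\]
uniformly over $0\le l<l+k\le n$ and over $u$ in compact sets.

\item[(B3)] The variables $\sigma_i^2|x_i|^2$ are uniformly integrable. The function $M(t)=\int uu^\top f(u,t)\,du$ is Lipschitz, $g(t)=\int u\,m(u,t)f(u,t)\,du$ is continuous, and
\[
\max_{k\le n}\Big|\sum_{i\le k}\{x_ix_i^\top-M(t_i)\}\Big|=o_p(n^{2/3}),\qquad
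\max_{k\le n}\Big|\sum_{i\le k}\{x_im_i-g(t_i)\}\Big|=o_p(n^{4/5}).
\]

\item[(B4)] The $\eta_i$ are martingale differences for a filtration $(\mathcal F_i)$, with $E(\eta_i^2\mid\mathcal F_{i-1})=1$ and uniformly integrable squares. Moreover, one of the following holds:
\begin{itemize}
\item[(a)] all $x_j$ are $\mathcal F_0$-measurable;
\item[(b)] each $x_i$ is $\mathcal F_{i-1}$-measurable, and $K_S\otimes K_T$ is a product of univariate functions that are $C^2$ on $[-1,1]$ and vanish at $\pm1$.
\end{itemize}
\end{itemize}
Case (a) contains all i.i.d.\ errors with mean zero and variance one that are independent of the regressors. Case (b) permits feedback from the errors to later regressors, and covers the Epanechnikov kernel.

Call a model \emph{correct} if $m$ has its form on $\R^d\times[0,1]$, and let $\varrho_0$ be the smallest correct model. The limits of the four fits are
\[
m_\I=m,\quad m_\II=\frac{\int_0^1mf\,dt}{\bar f},\quad m_\III=u^\top M(t)^{-1}g(t),\quad
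m_\IV=u^\top\Big(\int_0^1M\Big)^{-1}\int_0^1g .
\]
Put $\Delta_\varrho=\int_\Z(m-m_\varrho)^2f$. The criterion uses only residuals in $\Z$, so misspecification has to be visible there. This is tacit in ZW, and we state it as
\begin{itemize}
\item[(B5)] $\Delta_\varrho>0$ for every incorrect model $\varrho$.
\end{itemize}

\begin{remark}\label{compare}
The dependence conditions of ZW imply (B2) with $\ell=1$ and $H=1/2$, by their Lemma 6.1. Since $(d+7)/(2d+8)>1/2$, (B2) also admits long memory, up to $H<4/5$ when $d=1$. It does not require the conditional density to be smooth.

Condition (B3) takes the place of their conditions (P1) and (P2), and is not formally comparable with them. Those conditions postulate expansions of the estimators for models III and IV, whereas (B3) concerns the data. The maxima in (B3) are $O_p(n^{1/2})$ if the summands are centered and have summable $L^2$ dependence measures in the sense of Wu (2005). We avoid (P2) because it leaves out a bias term, proportional to $b^2M^{-1}M'\beta'$, that the local constant estimator has in general. The requirements of null boundaries and unique quartiles are not in ZW; they ensure that the limits below exist.
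\end{remark}

\section{Main results}
\subsection{Residual sums of squares}
Fix $\varrho\in\{\I,\II,\III\}$, and view $a$ and $\zeta$ as functions of $z=(u,t)$. For a function $w(z)$, let $[w](\zeta)$ be the integral of $wf$ over the coordinates of $z$ that are not in $\zeta$. Then $\Phi=[aa^\top]$ equals $f$, $\bar f$ and $M$ in the three models. Define
\[
T=\int_\Z\sigma^2a^\top\Phi^{-1}a\,f,\qquad
V=\int_\Z a^\top\Phi^{-1}[\sigma^2aa^\top]\Phi^{-1}a\,f,\qquad
\lambda=\int K^2,\qquad \kappa=\int ss^\top K(s)\,ds .
\]
If $\varrho\in\{\I,\II\}$ is correct, regard $m$ as a function of $\zeta$ and put
\[
\gamma_n=\tr\big\{\Lambda\kappa\Lambda\big(\tfrac12\nabla^2m+\nabla m\nabla\Phi^\top/\Phi\big)\big\},\qquad
B=\lim_{n\to\infty}N\int_\Z\gamma_n^2f .
\]
The limit exists because $N^{1/2}\gamma_n$ converges uniformly on $\Z$. For model III put $B=0$.

Let $\iota_\I=\iota_\II$ be the product of the doubled interquartile ranges of the marginals of $\bar f$, and let $\iota_\III=\iota_\IV=d$. Set
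\begin{equation}\label{const}
d_n(\varrho)=\iota_\varrho D_\varrho,\qquad
c_\varrho=\frac{2K(0)T-\lambda V-B}{\bar\sigma^2\iota_\varrho},\qquad
\En=\sum_i\chi_ie_i^2 .
\end{equation}

\begin{theorem}\label{thm:rss}
Assume {\rm(B1)--(B4)}. Then $\En/n\to\bar\sigma^2$ and $\df(\varrho)/d_n(\varrho)\to1$ in probability, and the following hold.
\begin{itemize}
\item[(i)] If $\varrho\in\{\I,\II\}$ is correct, or if $\varrho=\III$ and model $\IV$ is correct, then
\[
\rss(\varrho)-\En=-\bar\sigma^2\{c_\varrho+o_p(1)\}\,d_n(\varrho).
\]
\item[(ii)] If model $\III$ is correct, then $\rss(\III)-\En=o_p(n^{1/3})$. If model $\IV$ is correct, then $\rss(\IV)-\En=O_p(1)$.
\item[(iii)] For every $\varrho$, $\{\rss(\varrho)-\En\}/n\to\Delta_\varrho$ in probability.
\end{itemize}
\end{theorem}

\subsection{Model selection}
Let $\pi_\varrho=\lim\{1-d_n(\varrho)/d_n(\varrho_0)\}\in[-\infty,1]$, and define
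\[
c_*=\max\{c_\varrho:\varrho\mbox{ correct},\ \varrho\ne\varrho_0\},\qquad
c^*=\min\Big\{\frac{\log(1+\Delta_\varrho/\bar\sigma^2)}{\pi_\varrho}:\varrho\mbox{ incorrect},\ \pi_\varrho>0\Big\}.
\]
Conditions involving $c_*$ are to be omitted when $\varrho_0=\I$, and those involving $c^*$ when $\varrho_0=\IV$.

\begin{theorem}\label{thm:main}
Assume {\rm(B1)--(B5)}.
\begin{itemize}
\item[(i)] If $\liminf n\tau_n>c_*$ and $\limsup\tau_nd_n(\varrho_0)<c^*$, then $\pr(\hat\varrho=\varrho_0)\to1$.
\item[(ii)] If $\liminf n\tau_n<c_*$ or $\limsup\tau_nd_n(\varrho_0)>c^*$, then $\liminf\pr(\hat\varrho=\varrho_0)=0$.
\end{itemize}
\end{theorem}

Theorem \ref{thm:main} leaves open only the cases of equality. These disappear when one asks for a penalty that works for all processes.

\begin{corollary}\label{cor}
If {\rm(\ref{new})} holds, then $\pr(\hat\varrho=\varrho_0)\to1$ for every process satisfying {\rm(B1)--(B5)}. Conversely, if this convergence holds for every such process and $2K_S(0)>\int K_S^2$, then {\rm(\ref{new})} holds.
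\end{corollary}

The inequality $2K_S(0)>\int K_S^2$ holds for every nonnegative kernel with its maximum at the origin. By passing to subsequences, the first assertion extends to bandwidths that merely have the stated orders.

The next result shows that neither the variance condition nor the exponent $2/3$ in (B3) can be relaxed.

\begin{proposition}\label{prop}
{\rm(i)} There is a process satisfying {\rm(B1)--(B3)} and {\rm(B5)}, with i.i.d.\ symmetric errors that are independent of the regressors and lie in $L^p$ for all $p<2$, such that $\pr(\hat\varrho=\varrho_0)\to0$ for some $\tau_n$ satisfying {\rm(\ref{old})}.

{\rm(ii)} Let $d=1$ and $K_T\ge0$. There is a process satisfying {\rm(B1)--(B5)}, except that the first maximum in {\rm(B3)} is only $O_p(n^{2/3}\log n)$, such that $\pr(\hat\varrho=\varrho_0)\to0$ for $\tau_n=n^{-1}\log n$.
\end{proposition}

\subsection{Extensions}
\subsubsection{Serially correlated errors}
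Let $\eta_i=J(t_i;\ldots,\varepsilon_{i-1},\varepsilon_i)$, where the $\varepsilon_j$ are i.i.d.\ and independent of the regressors. Let $\nu_k$ be the supremum over $t$ of the $L^4$ change in $J(t;\ldots,\varepsilon_{-1},\varepsilon_0)$ when $\varepsilon_{-k}$ is replaced by an independent copy. Theorem 3.6 of ZW requires (\ref{old}) and geometric decay of $\nu_k$.

\begin{theorem}\label{thm:corr}
Assume {\rm(B1)--(B3)} and {\rm(B5)}, and that $E\eta_i=0$, $E\eta_i^2=1$ and $\sum_{k\ge0}\nu_k<\infty$. Then {\rm(\ref{new})} implies $\pr(\hat\varrho=\varrho_0)\to1$.
\end{theorem}

\subsubsection{Autoregressive models}
Now let $x_i=(y_{i-1},\ldots,y_{i-d})^\top$, with i.i.d.\ $\eta_i\in L^p$ of mean zero and variance one. As in ZW, suppose that for some $\alpha_j\ge0$ with $\sum_j\alpha_j<1$,
\begin{equation}\label{contract}
\sup_t\big\|m(u,t)-m(u',t)+\{\sigma(u,t)-\sigma(u',t)\}\eta_0\big\|_p\le\sum_{j=1}^d\alpha_j|u_j-u_j'| .
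\end{equation}
Let $x_i(t)$ be the stationary solution of the recursion with time frozen at $t$, and let $f(\cdot,t)$ be its density. Take $x_i=x_i(0)$ for $i\le1$.

\begin{theorem}\label{thm:ar}
Assume {\rm(B1)}, {\rm(B5)} and {\rm(\ref{contract})}, with $p>3$ if $\sigma$ is bounded and $p>4$ otherwise. Suppose that $\inf\sigma>0$, that $|\partial_tm|+|\partial_t\sigma|\le C(1+|u|)$, and that $\eta_0$ has a bounded Lipschitz density. Let the kernels be as in {\rm(B4)(b)}. Then {\rm(B2)--(B4)} hold, and hence so do the conclusions of Theorems \ref{thm:rss} and \ref{thm:main}.
\end{theorem}

In contrast with Theorem 3.7 of ZW, the moment order does not depend on $d$, and no expansion of the estimators is assumed. The moments beyond the second are used to verify (B3), because the regressors are now built from the errors.

\section{Numerical implementation}
By Corollary \ref{cor}, one may take $\tau_n=n^{-1}\log n$ in every dimension. Whether a multiple of $1/n$ suffices can be read off from (\ref{const}). For example, let the $x_i$ be i.i.d.\ normal with identity covariance, and let $m=0$ and $\sigma=1$. In model II we have $T=V=|\X||\T|$ and $B=0$, so
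\begin{equation}\label{example}
c_\II=\frac{\{2K_S(0)-\int K_S^2\}\,|\X|}{\iota_\II\,\pr(x_1\in\X)},\qquad \iota_\II\approx2.698^d .
\end{equation}
Take $d=1$, mean zero and Epanechnikov kernels. For $\X=[-2,2]$, (\ref{const}) gives $(c_\I,c_\II,c_\III)\approx(1.19,1.40,0.70)$, so the AIC penalty $\tau_n=2/n$ is consistent. For $\X=[-4,4]$ it gives $c_\II\approx2.67$, and the same penalty finds the true model with probability tending to zero.

\section{Conclusion}
The criterion (\ref{gic}) is consistent over the class (B1)--(B5) exactly in the range (\ref{new}), and the errors need nothing beyond a variance. For a single process, Theorem \ref{thm:main} locates both transitions. We have not treated penalties that sit exactly at $c_*$ or $c^*$, where terms of smaller order decide. For serially correlated errors we have proved that (\ref{new}) is sufficient but have not computed the critical constants.

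\section{Technical proofs}
Fix $\varrho\in\{\I,\II,\III\}$. Let $q$ be the dimension of $\zeta$, and let $h$ now denote the first diagonal entry of $\Lambda$. In all three cases
\[
N\asymp h^{-4},\qquad D\asymp h^{-q}\asymp nh^4 .
\]
The letter $C$ denotes a constant that may change from line to line.

Choose a compact neighborhood $\Z'\subset\R^d\times(0,1)$ of $\Z$ on which $f>0$. A \emph{cell} $Q$ is a half-open box of the lattice $\Lambda\mathbb Z^q$ that meets $\zeta(\Z')$. Suprema over $Q$ are taken over its closure. Let $\zeta^Q$ be its center, $\Phi_Q=\Phi(\zeta^Q)$, and $Q^+$ the closed concentric box with three times its sides. There are $O(D)$ cells, and each point lies in at most $4^q$ of the boxes $Q^+$. For large $n$, $\Phi$ is uniformly positive definite on these boxes.

Let $\mathcal L$ be the class of functions that are Lipschitz on some box in $[-1,1]^q$ and vanish outside that box. Define
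\[
F_{L,w}(\zeta)=\frac1N\sum_jw(z_j)L\{\Lambda^{-1}(\zeta_j-\zeta)\},\qquad F_L=F_{L,1}.
\]
The first lemma uses the split into a martingale and its compensator, as in ZW.

\begin{lemma}\label{lem:design}
Assume {\rm(B1)} and {\rm(B2)}, and let $L\in\mathcal L$.
\begin{itemize}
\item[(i)] If $w$ is continuous, with compact support when $\varrho=\III$, then $\max_Q\sup_Q|F_{L,w}-[w]\int L|=o_p(1)$.
\item[(ii)] For $\varrho=\I,\II$, $\ \sum_Q\sup_Q|F_L-\Phi\int L-\nabla\Phi^\top\Lambda\int sL|^2=o_p(Dh^2)$.
\item[(iii)] If $w$ is continuous almost everywhere and the $w(z_i)$ are uniformly integrable, then $n^{-1}\sum_iw(z_i)\to\int wf$ in probability.
\end{itemize}
\end{lemma}

\begin{proof}
First let $w$ be Lipschitz. Write $\psi_j(\zeta)=w(z_j)L\{\Lambda^{-1}(\zeta_j-\zeta)\}$, and let $\psi_j(\zeta;v)$ be the same expression with $v$ in place of $x_j$. Then $F_{L,w}=F^{(1)}+F^{(2)}+F^{(3)}$, where
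\begin{align*}
F^{(1)}&=N^{-1}\sum_j\{\psi_j-E(\psi_j\mid\mathcal G_{j-\ell})\},\\
F^{(2)}&=N^{-1}\sum_j\int\psi_j(\zeta;v)\{p_j(v)-f(v,t_j)\}\,dv,\qquad
F^{(3)}=N^{-1}\sum_j\int\psi_j(\zeta;v)f(v,t_j)\,dv .
\end{align*}
For $\zeta\in Q$, the relevant $j$ lie in a window of $k$ consecutive integers, and the relevant $v$ in a set $A_Q$ of volume $O(N/k)$. Here $k\asymp h^{-(d+4)}$ for models I and II, and $k\asymp h^{-4}$ for model III.

Splitting $j$ into residue classes modulo $\ell$ writes $NF^{(1)}$ as a sum of $\ell$ martingales. Their increments are bounded, and their predictable variations are at most $CN$ because $p_j\le c_0$. By Freedman (1975), such a martingale exceeds $y$ in absolute value with probability at most $2\exp\{-y^2/(CN+Cy)\}$. Hence $F^{(1)}=O_p\{(N^{-1}\log n)^{1/2}\}$ uniformly over any grid of polynomial size.

Take the grid that divides each side of each cell into $\lceil h^{-2}\rceil$ parts. If $\zeta'$ is a grid point of $Q$ nearest to $\zeta\in Q$, then $|\psi_j(\zeta)-\psi_j(\zeta')|$ is at most
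\[
\psi_j^*=Ch^2\1\{\zeta_j\in Q^+\}+C\1\{\Lambda^{-1}(\zeta_j-\zeta')\mbox{ is within }Ch^2\mbox{ of the boundary of the box of }L\}.
\]
Since $kh^2\to\infty$, we have $\sum_jE(\psi_j^*\mid\mathcal G_{j-\ell})\le CNh^2$. Applying Freedman's inequality to the $\psi_j^*$ as well gives
\[
\max_Q\sup_Q|F^{(1)}|=O_p\{h^2(\log n)^{1/2}\}.
\]

For fixed $v$, the sequence $j\mapsto\psi_j(\zeta;v)$ has bounded total variation. Summation by parts bounds $\sup_Q|F^{(2)}|$ by
\[
Y_Q=\frac CN\int_{A_Q}\max_{j\le k}\Big|\sum_{i=l+1}^{l+j}\{p_i(v)-f(v,t_i)\}\Big|\,dv,
\]
where $l+1$ starts the window. Decompose the partial sums into dyadic blocks. By (B2), the maximum has $L^2$ norm at most $C\sum_{2^r\le k}(k2^{-r}2^{2rH})^{1/2}\le Ck^H\log k$. So $EY_Q^2\le Ck^{2H-2}\log^2k$. For models I and II this is $o(h^{d+1})$, since $2(1-H)(d+4)>d+1$. For model III it is $o(h)$, since $H<4/5$. Thus $\sum_QY_Q^2$ is $o_p(1)$ in all cases, and is $o_p(Dh^2)$ for models I and II.

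Finally, $F^{(3)}(\zeta)=\int L(s)[w](\zeta+\Lambda s)\,ds+O(1/k)$ uniformly. Continuity of $[w]$ gives (i), and a first-order expansion of $\Phi$ gives (ii). In particular, with probability tending to one every $Q^+$ contains at most $CN$ of the $\zeta_j$; for model III this is trivial. Uniform approximation now extends (i) to continuous $w$.

For a compactly supported Lipschitz $w$, the same decomposition gives
\[
n^{-1}\sum_iw(z_i)-\int wf=O_p(n^{H-1}\log n).
\]
So the empirical distribution of the $z_i$ converges weakly, in probability, to the law with density $f$. Part (iii) follows by truncation.
\end{proof}

For model III, summation by parts and (B3) give, uniformly over the cells,
\begin{equation}\label{gram}
\begin{split}
N^{-1}\sum_jL\{(t_j-t)/h\}x_jx_j^\top&=M(t)\int L+o_p(n^{-2/15}),\\
N^{-1}\sum_jL\{(t_j-t)/h\}x_jm_j&=g(t)\int L+o_p(1).
\end{split}
\end{equation}
Hence in all three models $\hat\Phi-\Phi\to0$ uniformly over the cells, and $\max_Q\sum_{\zeta_j\in Q^+}|a_j|^2=O_p(N)$.

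Put $\omega_j=|a_j||\sigma_j|\1\{\zeta_j\in\bigcup Q^+\}$. The $\omega_j^2$ are uniformly integrable. Truncating them and using $N=o(n)$, we get
\begin{equation}\label{omega}
\sum_j\omega_j^2=O_p(n),\qquad \max_Q\sum_{\zeta_j\in Q^+}\omega_j^2=o_p(n).
\end{equation}
If $\phi_j$ is $\mathcal F_{j-1}$-measurable and $|\phi_j|\le C\omega_j^2$, then
\begin{equation}\label{lln}
\sum_j\phi_j(\eta_j^2-1)=o_p(n).
\end{equation}
Indeed, the terms with $|\phi_j|>R$ have total $L^1$ norm at most $2\sum_jE(|\phi_j|\1\{|\phi_j|>R\})$, which is a small multiple of $n$ for large $R$. The other terms are uniformly integrable martingale differences, so they obey the weak law of large numbers.

Write $\hat y_i-m_i=r_i+v_i$, where
\[
v_i=a_i^\top\hat\Phi(\zeta_i)^{-1}U(\zeta_i),\qquad U(\zeta)=N^{-1}\sum_jK_j(\zeta)a_je_j .
\]
Then
\begin{equation}\label{decomp}
\rss(\varrho)-\En=\sum_i\chi_i\big(r_i^2+v_i^2-2e_iv_i+2r_iv_i-2r_ie_i\big).
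\end{equation}
If $\varrho$ is correct, then $m(z)=a^\top\theta(\zeta)$ for some $\theta\in C^2$, and $r_i=a_i^\top r(\zeta_i)$ with
\[
r(\zeta)=\hat\Phi(\zeta)^{-1}N^{-1}\sum_jK_j(\zeta)a_ja_j^\top\theta(\zeta_j)-\theta(\zeta).
\]

Let $\partial^\alpha$ denote weak derivatives in the rescaled variable $\Lambda^{-1}\zeta$. Under (B4)(a) put $|\varphi|_Q=\sup_Q|\varphi|$. Under (B4)(b) put
\[
|\varphi|_Q=\max_{\alpha\in\{0,1\}^q}\operatorname*{ess\,sup}_Q|\partial^\alpha\varphi| .
\]
In both cases $|\varphi_1\varphi_2|_Q\le C|\varphi_1|_Q|\varphi_2|_Q$ and $|K_j|_Q\le C\1\{\zeta_j\in Q^+\}$.

In case (b), let $L$ be $K$ times a monomial. Then $\partial^\alpha L\in\mathcal L$, and differentiating a kernel sum replaces $L$ by $(-1)^{|\alpha|}\partial^\alpha L$. For $\alpha\ne0$, integration by parts gives $\int\partial^\alpha L=0$, and also $\int s\,\partial^\alpha L=0$ when $\int L=0$. Therefore Lemma \ref{lem:design} and (\ref{gram}) give $\max_Q|\hat\Phi-\Phi_Q|_Q=o_p(1)$ in both cases. By the Neumann series,
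\begin{equation}\label{inverse}
\max_Q|\hat\Phi^{-1}-\Phi_Q^{-1}|_Q=o_p(1).
\end{equation}

\begin{lemma}\label{lem:bias}
Assume {\rm(B1)--(B4)}, and let $\varrho$ be correct. Then $r=r^\circ+\tilde r$, where $r^\circ$ is nonrandom and uniformly $O(h^2)$, and the following hold.
\begin{itemize}
\item[(i)] For $\varrho=\I,\II$: $r^\circ=\gamma_n+o(h^2)$ uniformly, $\sum_Q|\tilde r|_Q^2=o_p(D/N)$, and $\sum_i\chi_ir_i^2=\{B+o_p(1)\}D$.
\item[(ii)] For $\varrho=\III$: $\max_Q|\tilde r|_Q=o_p(n^{-1/3})$ and $\sum_i\chi_ir_i^2=o_p(n^{1/3})$. If $\beta$ is constant, then $r=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ be the second-order Taylor polynomial of $\theta$ at $\zeta^Q$. Then $R=\theta-P$ is $o(h^2)$ on $Q^+$, uniformly in $Q$. On $Q$,
\[
r+R=\hat\Phi^{-1}N^{-1}\sum_jK_ja_ja_j^\top R(\zeta_j)
+\hat\Phi^{-1}N^{-1}\sum_jK_ja_ja_j^\top\{P(\zeta_j)-P(\zeta)\}.
\]
The first term has $|\cdot|_Q=o_p(h^2)$ uniformly in $Q$.

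For models I and II, the second term equals
\[
\hat\Phi^{-1}\big\{\nabla P(\zeta)^\top\Lambda F_{sK}+\tfrac12\tr(\Lambda\nabla^2P\,\Lambda F_{ss^\top K})\big\}.
\]
We have $|\nabla P-\nabla\theta(\zeta^Q)|_Q=O(h)$. Since $\int sK=0$, Lemma \ref{lem:design} and the identities preceding (\ref{inverse}) give
\[
\sum_Q|F_{sK}-\kappa\Lambda\nabla\Phi(\zeta^Q)|_Q^2=o_p(Dh^2),\qquad
\max_Q|F_{ss^\top K}-\kappa\Phi_Q|_Q=o_p(1).
\]
By (\ref{inverse}), the second term is therefore $\gamma_n(\zeta^Q)$ plus a remainder with $\sum_Q|\cdot|_Q^2=o_p(Dh^4)$. Take $r^\circ=\gamma_n(\zeta^Q)-R$. Each cell holds at most $CN$ points, so $\sum_i\chi_i\{r_i-\gamma_n(\zeta_i)\}^2=o_p(D)$. Lemma \ref{lem:design}(iii) completes the proof of (i).

For model III, expand $P(t_j)-P(t)$ in the same way. By (\ref{gram}) with $L=sK$, $L=s^2K$ and, in case (b), their derivatives, the second term has
\[
|\cdot|_Q=o_p(hn^{-2/15})+O_p(h^2)=o_p(n^{-1/3})
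\]
uniformly in $Q$. Take $r^\circ=-R$. The remaining claims are immediate.
\end{proof}

\begin{lemma}\label{lem:noise}
Assume {\rm(B1)--(B4)}. Then
\begin{itemize}
\item[(i)] $\sum_i\chi_ie_iv_i=\{K(0)T+o_p(1)\}D$;
\item[(ii)] $\sum_i\chi_iv_i^2=\{\lambda V+o_p(1)\}D$;
\item[(iii)] if $\varrho$ is correct, then $\sum_i\chi_ir_ie_i$ and $\sum_i\chi_ir_iv_i$ are $o_p(D)$ for $\varrho=\I,\II$, and are $o_p(n^{1/3})$ for $\varrho=\III$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0\le w\le1$ be continuous with support in the interior of $\Z'$. Put $\Psi_w=\Phi^{-1}[waa^\top]\Phi^{-1}$, and let $V(w)$ be $V$ with $\1_\Z$ replaced by $w$. By Lemma \ref{lem:design}(iii) and Fubini's theorem,
\begin{equation}\label{traces}
\frac1n\sum_j\chi_j\sigma_j^2a_j^\top\Phi(\zeta_j)^{-1}a_j\to T,\qquad
\frac1n\sum_j\sigma_j^2a_j^\top\Psi_w(\zeta_j)a_j\to V(w)
\end{equation}
in probability. Since $\Z$ has a null boundary, $\1_\Z$ lies between two such functions $w^-\le w^+$ for which $V(w^+)-V(w^-)$ and $\int(w^+-w^-)f$ are arbitrarily small. By monotonicity, it suffices to evaluate $\sum_i\chi_iv_i^2$, or its conditional mean, with $w(z_i)$ in place of $\chi_i$.

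\medskip\noindent\emph{Case {\rm(a)}.}
Condition on $\mathcal F_0$. We may work on the $\mathcal F_0$-measurable event that $|\hat\Phi^{-1}|\le C$ on all cells and every $Q^+$ holds at most $CN$ points. Then $\chi_iv_i=(W\eta)_i$, where
\[
W_{ij}=\chi_iN^{-1}K_j(\zeta_i)a_i^\top\hat\Phi(\zeta_i)^{-1}a_j\sigma_j,\qquad |W_{ij}|\le C\omega_j/N .
\]
If $\zeta_i\in Q$, then $W_{ij}=0$ unless $\zeta_j\in Q^+$. So each column has at most $CN$ nonzero entries. By (\ref{omega}) and the Cauchy--Schwarz inequality in each row, the Frobenius and operator norms satisfy
\begin{equation}\label{norms}
\|W\|_F^2\le\frac CN\sum_j\omega_j^2=O_p(D),\qquad
\|W\|_{\rm op}^2\le\frac CN\max_Q\sum_{\zeta_j\in Q^+}\omega_j^2=o_p(D).
\end{equation}

Let $\Sigma=\mathrm{diag}(\chi_i\sigma_i)$. The sums in (i) and (ii) are $\eta^\top A\eta$ with $A=\Sigma W$ and $A=W^\top W$. In both cases $\|A\|_F^2=o_p(D^2)$ and $|A_{jj}|\le C\omega_j^2/N$. The off-diagonal part has conditional second moment $\sum_{j<i}(A_{ij}+A_{ji})^2\le2\|A\|_F^2$. Applying (\ref{lln}) to the diagonal, we get $\eta^\top A\eta=\tr A+o_p(D)$. Now (i) follows from (\ref{traces}).

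With $w(z_i)$ in place of $\chi_i$, the trace of $W^\top W$ is
\[
\frac1N\sum_j\sigma_j^2a_j^\top\Big\{\frac1N\sum_iw(z_i)K_j(\zeta_i)^2\hat\Phi(\zeta_i)^{-1}a_ia_i^\top\hat\Phi(\zeta_i)^{-1}\Big\}a_j .
\]
For large $n$, only $\zeta_j\in\zeta(\Z')$ contribute. By Lemma \ref{lem:design}(i), the matrix in braces is $\lambda\Psi_w(\zeta_j)+o_p(1)$ uniformly. So (ii) follows from (\ref{traces}).

The sums in (iii) have conditional mean zero. Their conditional variances are at most $C\sum_i\chi_ir_i^2$ and $\|W\|_{\rm op}^2\sum_i\chi_ir_i^2$. Lemma \ref{lem:bias} and (\ref{norms}) give (iii).

\medskip\noindent\emph{Case {\rm(b)}.}
Now $\hat\Phi(\zeta_i)$ depends on $\eta_i$ through later regressors, so we cannot condition on the design. We use instead the Hilbert space duality behind the Koksma--Hlawka inequality; see Hickernell (1998). Rescale $Q$ to the unit cube and set
\[
\|\varphi\|_Q^2=\sum_{\alpha\in\{0,1\}^q}\int|\partial^\alpha\varphi|^2 .
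\]
This is the norm of the $q$-fold tensor product of the Sobolev space $H^1[0,1]$. Consequently $\varphi(\zeta)=\langle\varphi,k_\zeta\rangle_Q$, with $\|k_\zeta\|_Q\le C$ and $\|k_\zeta-k_{\zeta'}\|_Q\le C|\Lambda^{-1}(\zeta-\zeta')|^{1/2}$. The Leibniz rule gives $\|\varphi_1\varphi_2\|_Q\le C|\varphi_1|_Q\|\varphi_2\|_Q$. Vector-valued functions are treated coordinatewise.

Let $S_Q=\sum_{\zeta_i\in Q}\chi_ia_ie_ik_{\zeta_i}$. Both $S_Q$ and $U$ are sums of martingale differences in this space, so
\[
E\sum_Q\|S_Q\|_Q^2\le Cn,\qquad E\sum_Q\|U\|_Q^2\le CD/N .
\]
Hence, for any function $\varphi$ defined cell by cell, however it depends on the data,
\begin{equation}\label{dual}
\Big|\sum_i\chi_ie_ia_i^\top\varphi(\zeta_i)\Big|^2\le O_p(n)\sum_Q\|\varphi\|_Q^2,\qquad
\sum_{z_i\in\Z'}|a_i^\top\varphi(\zeta_i)|^2\le O_p(N)\sum_Q\|\varphi\|_Q^2 .
\end{equation}
Put $G=\Phi_Q^{-1}U$ on $Q$. By (\ref{inverse}), $\sum_Q\|\hat\Phi^{-1}U-G\|_Q^2=o_p(D/N)$. Since $nD/N=D^2$, (\ref{dual}) allows us to replace $v_i$ by $a_i^\top G(\zeta_i)$ in all three parts.

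Next, let $X_Q=\sum_j\xi_{Qj}\eta_j$ and $X'_Q=\sum_j\xi'_{Qj}\eta_j$, where the coefficients are $\mathcal F_{j-1}$-measurable and have norms at most $C\omega_j\1\{\zeta_j\in Q^+\}$. We claim that
\begin{equation}\label{bilinear}
\sum_Q\langle X_Q,X'_Q\rangle_Q=\sum_Q\sum_j\langle\xi_{Qj},\xi'_{Qj}\rangle_Q+o_p(n).
\end{equation}
The diagonal terms are handled by (\ref{lln}). The others, grouped by the larger index, form a martingale. Each $\zeta_j$ lies in at most $4^q$ boxes $Q^+$, so its predictable variation is at most
\[
C\Big(\max_Q\sum_{\zeta_j\in Q^+}\omega_j^2\Big)\sum_Q\max_k\Big(\Big\|\sum_{j\le k}\xi_{Qj}\eta_j\Big\|_Q^2+\Big\|\sum_{j\le k}\xi'_{Qj}\eta_j\Big\|_Q^2\Big).
\]
This is $o_p(n)O_p(n)$ by (\ref{omega}) and Doob's inequality. Stopping the martingale just before its predictable variation exceeds $\epsilon n^2$ proves (\ref{bilinear}).

For (i), apply (\ref{bilinear}) to $S_Q$ and $NG$. This gives
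\[
\sum_i\chi_ie_ia_i^\top G(\zeta_i)=\frac{K(0)}N\sum_Q\sum_{\zeta_j\in Q}\chi_j\sigma_j^2a_j^\top\Phi_Q^{-1}a_j+o_p(D),
\]
and (\ref{traces}) applies.

For (ii), divide each cell into $R^q$ equal boxes. On each box, $G$ oscillates by at most $CR^{-1/2}\|G\|_Q$. By Lemma \ref{lem:design}(i), the sum of $w(z_i)a_ia_i^\top$ over the box equals the integral of $n[waa^\top]$ over it, up to a uniform $o_p(N)$. Since $N\sum_Q\|G\|_Q^2=O_p(D)$, letting $n\to\infty$ and then $R\to\infty$ gives
\begin{equation}\label{riemann}
\sum_iw(z_i)\{a_i^\top G(\zeta_i)\}^2=n\int G^\top[waa^\top]G\,d\zeta+o_p(D).
\end{equation}
The first term on the right is $N^{-1}\sum_Q\langle NG,\mathcal A_QNG\rangle_Q$ for nonrandom, uniformly bounded operators $\mathcal A_Q$. By (\ref{bilinear}), it equals
\[
\frac1N\sum_j\sigma_j^2a_j^\top\Big\{D\sum_Q\int_QK_j(\zeta)^2\Phi_Q^{-1}[waa^\top](\zeta)\Phi_Q^{-1}\,d\zeta\Big\}a_j+o_p(D).
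\]
The matrix in braces is $\lambda\Psi_w(\zeta_j)+o(1)$ uniformly, and it vanishes unless $\zeta_j\in\bigcup Q^+$. So (ii) follows from (\ref{traces}).

For (iii), note that $\sum_i\chi_ie_ia_i^\top r^\circ(\zeta_i)$ is a martingale with variance $O(nh^4)=O(D)$. By (\ref{dual}) and Lemma \ref{lem:bias}, the contribution of $\tilde r$ is $o_p(D)$ for models I and II, and $o_p(n^{1/2}D^{1/2}n^{-1/3})=o_p(n^{4/15})$ for model III. This settles the first sum. For model III the second sum is $o_p(n^{1/6}D^{1/2})$ by the Cauchy--Schwarz inequality.

For models I and II it remains to bound $\sum_i\chi_i\gamma_n(\zeta_i)G(\zeta_i)$. Replacing $\chi_i$ by $w^+(z_i)$ changes this sum by at most $\{\int(w^+-\1_\Z)f+o_p(1)\}^{1/2}O_p(D)$, again by the Cauchy--Schwarz inequality. The argument for (\ref{riemann}) shows that the new sum is $n\int[w^+]\gamma_nG\,d\zeta+o_p(D)$. This integral is a martingale in the $\eta_j$ with coefficients $O(h^2)$, so it is $O_p(D^{1/2})$. Letting $w^+$ decrease to $\1_\Z$ finishes the proof.
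\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rss}]
The limits of $\En/n$ and of the interquartile ranges follow from (\ref{lln}) and Lemma \ref{lem:design}(iii). Inserting Lemmas \ref{lem:bias} and \ref{lem:noise} in (\ref{decomp}) gives (i) and the first half of (ii).

For model IV we have $n^{-1}\sum_ix_ix_i^\top\to\int_0^1M$ in probability, and the martingales $\sum_ix_ie_i$ and $\sum_i\chi_ix_ie_i$ are $O_p(n^{1/2})$. If the model is correct, the least squares error is thus $O_p(n^{-1/2})$. Expanding the square gives $\rss(\IV)-\En=O_p(1)$.

For (iii), the fit applied to the noiseless responses $m_j$ converges uniformly on $\Z$ to $m_\varrho$. This follows from Lemma \ref{lem:design}(i) with $w=m$ for models I and II, from (\ref{gram}) for model III, and from (B3) for model IV. The fit applied to the $e_j$ has restricted sum of squares $O_p(D_\varrho)=o_p(n)$. Therefore
\[
\rss(\varrho)=\sum_i\chi_i\{e_i+m_i-m_\varrho(z_i)\}^2+o_p(n)=\En+n\Delta_\varrho+o_p(n),
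\]
because the cross term is a martingale of order $n^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varrho\ne\varrho_0$ be correct. Then $D_{\varrho_0}=o(D_\varrho)$. Also $\rss(\varrho_0)-\En=o_p(D_\varrho)$ by Theorem \ref{thm:rss}; when $\varrho_0=\III$ this uses $n^{1/3}=O(D_\I)$. Expanding the logarithm,
\begin{equation}\label{over}
\frac{n\{\gic(\varrho)-\gic(\varrho_0)\}}{d_n(\varrho)}=n\tau_n\{1+o_p(1)\}-c_\varrho+o_p(1).
\end{equation}
If $\varrho$ is incorrect, then
\begin{equation}\label{under}
\gic(\varrho)-\gic(\varrho_0)=\log(1+\Delta_\varrho/\bar\sigma^2)+o_p(1)-\tau_nd_n(\varrho_0)\hat\pi_\varrho,
\end{equation}
where $\hat\pi_\varrho=\{\df(\varrho_0)-\df(\varrho)\}/d_n(\varrho_0)\to\pi_\varrho$ in probability. An incorrect model exists only when $\varrho_0\ne\IV$, and then $\pi_\IV=1$ and $0<c^*<\infty$.

Under the conditions of (i), every difference in (\ref{over}) and (\ref{under}) is positive with probability tending to one. Under those of (ii), one of them is negative with probability tending to one along a subsequence.
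\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion holds because $c_*<\infty$, $c^*>0$ and $d_n(\varrho_0)=O(D_\I)$.

For the converse, take the design of Section 4 with independent standard normal errors. When $m=0$, (\ref{example}) tends to infinity as the mean of $x_1$ moves away from $\X$. By Theorem \ref{thm:main}(ii), $n\tau_n\to\infty$ is necessary. When $m(u,t)=\epsilon t\cos u_1$, we have $\varrho_0=\I$, (B5) holds, and $c^*=O(\epsilon^2)$. Since $\epsilon>0$ is arbitrary, $\tau_nD_\I\to0$ is necessary as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
(i) Take the last process with $\epsilon=1$, but with symmetric errors such that $\pr(|\eta_i|>y)=y^{-2}$ for $y\ge1$. Let $\tau_nD_\I=(\log n)^{-1/4}$. With probability tending to one, setting to zero the errors larger than $n^{1/2}(\log n)^{1/4}$ in absolute value changes nothing. The truncated errors have mean zero, variance asymptotic to $\log n$, and fourth moment at most $n(\log n)^{1/2}$. So $\En/(n\log n)\to\bar\sigma^2$ in probability, by Chebyshev's inequality.

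For models I and IV, $\sum_i\chi_i(\hat y_i-m_i)^2=O_p(n+D_\varrho\log n)=O_p(n)$; for model I this uses the first bound in (\ref{norms}). The triangle inequality gives $\log\rss(\varrho)-\log\En=O_p\{(\log n)^{-1/2}\}$. The penalty therefore dominates, and model IV beats the true model I.

(ii) Let $f(u)$ be a smooth, positive, even density that is proportional to $|u|^{-6}$ for $|u|\ge1$. Let $\psi$ be even and supported on $1\le|u|\le2$, with $|\psi|\le1$ and $\int\psi u^{-6}=0\ne\int\psi u^{-4}$. Let $b$ be the bandwidth of model III, and define $R$ by $R^{-3}=n^{-2/15}\log n$. Take independent $x_i$ with densities
\[
f(u)\{1+\cos(t_i/b)\psi(u/R)\}.
\]
Let $m(u,t)=tu$ and $\sigma=1$, with independent standard normal errors. Then $\varrho_0=\III$, and (B2) holds because $R\to\infty$.

The fourth moments of the $x_i$ are bounded, and $Ex_i^2=M+c'R^{-3}\cos(t_i/b)$ with $c'\ne0$. So both maxima in (B3) are $O_p(nbR^{-3}+n^{1/2})=O_p(n^{2/3}\log n)$. The estimate $\hat\Phi$ remains uniformly consistent, so Lemma \ref{lem:noise}(i) and (ii) remain valid. By summation by parts, uniformly on $\T$,
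\[
r(t)=b\,\hat\Phi(t)^{-1}\Big\{-c'R^{-3}\sin(t/b)\int sK_T(s)\sin s\,ds+O_p(n^{-3/10})\Big\}.
\]
The integral is positive, so $\sum_i\chi_ir_i^2$ has exact order $nb^2R^{-6}\asymp n^{1/3}\log^2n$ in probability. This term dominates (\ref{decomp}): the sum $\sum_i\chi_ir_ie_i$ has the order of its square root, and $\sum_i\chi_ir_iv_i$ is controlled by the Cauchy--Schwarz inequality.

On the other hand, $\rss(\I)-\En=O_p(n^{1/3})$, since the analysis of model I does not use (B3). Also $n\tau_n\df(\I)=O_p(n^{1/3}\log n)$. Hence model I beats model III.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
Condition on the regressors. Write $\eta_i=\sum_{k\ge0}\eta_{i,k}$, where
\[
\eta_{i,k}=E(\eta_i\mid\varepsilon_j,\ j\le i-k)-E(\eta_i\mid\varepsilon_j,\ j<i-k).
\]
For each $k$ these are martingale differences in $i$, and $\|\eta_{i,k}\|_4\le\nu_k$. Burkholder's inequality gives $\|\sum_i\phi_i\eta_{i,k}\|_4\le C\nu_k|\phi|$ for any constant vector $\phi$. Hence $\|\sum_i\phi_i\eta_i\|_4\le C|\phi|$. The same projections of $\eta_i^2$ have $L^2$ norm at most $C\nu_k$, so $\En/n\to\bar\sigma^2$.

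In $\sum_{i,j}A_{ij}\eta_{i,k}\eta_{j,l}$, the terms with $i-k>j-l$ form a martingale in $i$. By the H\"older and Burkholder inequalities, its $L^2$ norm is at most $C\nu_k\nu_l\|A\|_F$. The terms with $i-k<j-l$ are treated in the same way. The terms with $i-k=j-l$ have $L^1$ norm at most $\nu_k\nu_l\sum_i|A_{i,i-k+l}|$. Summing over $k$ and $l$,
\[
E|\eta^\top A\eta|\le C\Big(\|A\|_F+\max_s\sum_i|A_{i,i+s}|\Big).
\]
For $A=\Sigma W$ as in case (a) of Lemma \ref{lem:noise}, the right side is $O_p(D)$, because $|W_{ij}|\le C\omega_j/N$. Moreover $E|W\eta|^2\le C\|W\|_F^2=O_p(D)$, and the variance bounds for linear forms in $\eta$ change only by a constant factor.

Thus parts (ii) and (iii) of Theorem \ref{thm:rss} still hold, and part (i) holds with right side $O_p(D_\varrho)$. So (\ref{under}) is unchanged, and (\ref{over}) holds with $O_p(1)$ in place of $-c_\varrho$. Under (\ref{new}), both are positive with probability tending to one.
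\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ar}]
Condition (B4)(b) holds with $\mathcal F_i$ generated by $\eta_j$, $j\le i$. By (\ref{contract}), $m$ and $\sigma$ are Lipschitz in $u$ uniformly in $t$, and $\sup_t\|x_0(t)\|_p<\infty$. Together with the bound on the time derivatives, this puts us under the hypotheses of Lemma 3.1 and Proposition 3.1 of ZW. Those results state that replacing $\eta_{i-k}$ by an independent copy changes $x_i$ by $O(\rho^k)$ in $L^p$ for some $\rho<1$, and that
\begin{equation}\label{local}
\|x_i-x_i(t)\|_p\le C(n^{-1}+|t-t_i|).
\end{equation}
Letting $n\to\infty$ and using stationarity gives $\|x_0(t)-x_0(t')\|_p\le C|t-t'|$.

For (B2), take $\mathcal G_i=\mathcal F_{i-1}$ and $\ell=d$, and let $f_\eta$ be the density of $\eta_0$. Then $p_i(u)$ is a product of $d$ factors of the form $\sigma^{-1}f_\eta\{(u_k-m)/\sigma\}$. In each factor, $m$ and $\sigma$ are evaluated at coordinates of $u$ and $x_{i-d}$, and at a time within $d/n$ of $t_i$. The factors are bounded. For $u$ in a compact set, changing $x_{i-d}$ from $x$ to $x'$ and the times by at most $\delta$ changes the product by at most
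\[
C\min\{1,\ (1+|x|)|x-x'|+(1+|x|)^2\delta\}.
\]
Since $\min(1,y)^2\le y$, replacing $\eta_{i-k}$ changes $p_i(u)$ by $O(\rho^{k/2})$ in $L^2$. The martingale projections of $p_i(u)$ therefore have summable norms. The same bound and (\ref{local}) give $Ep_i(u)=f(u,t_i)+O(1/n)$. This proves (B2) with $H=1/2$.

For (B3), let $p'=\min(p/2,2)>3/2$. By H\"older's inequality, the lag-$k$ projections of $x_ix_i^\top$ and $x_im_i$ are $O(\rho^k)$ in $L^{p'}$. The Doob and Burkholder inequalities bound the maxima of the centered partial sums by $O_p(n^{1/p'})=o_p(n^{2/3})$. By (\ref{local}) and the bound following it, the means are within $O(1/n)$ of $M(t_i)$ and $g(t_i)$, and $M$ and $g$ are Lipschitz. Finally, $\sigma_i^2|x_i|^2$ is bounded in $L^{p/2}$ if $\sigma$ is bounded and in $L^{p/4}$ otherwise, so it is uniformly integrable.
\end{proof}

\end{document}
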